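\documentclass{article}
\usepackage[margin=3.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,enumitem,dsfont}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\D}{\mathcal{D}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\1}{\mathds{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Nb}{N_{[\,]}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}

\title{An elementary proof of the convergence rate of the highly-adaptive lasso}
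\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study the highly-adaptive lasso with knots at the observations, for a
  general bounded loss on the càdlàg functions of bounded sectional variation.
  \citet{munch2024} derive the rate $n^{-1/3}\log(n)^{2(d-1)/3}$ from five
  results of empirical process theory. We give a short proof that assumes none
  of them. The main step is to chain along increasing lower brackets. The links
  are then non-negative, and the inequality $e^{-z}\le 1-z+z^2$ controls them
  without truncation or peeling. The entropy bound is proved by rounding the
  masses of dyadic boxes. We obtain the same rate, in mean square and under
  weaker conditions on the target. We need one second-moment condition on the
  loss, which the original proof uses but the original statement omits. We show
  that the statement is false without this condition, and that the condition
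  holds for the hazard, density and regression losses.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write $\D_M$ for the càdlàg functions on $[0,1]^d$ whose sectional variation
norm is at most $M$. Given a loss $L$ and $n$ independent observations from a
distribution $P$, the task is to estimate
\begin{equation}\label{eq:target}
  f^*\in\operatorname*{arg\,min}_{f\in\D_M}P[L(f,\cdot)].
\end{equation}
The highly-adaptive lasso (HAL) of \citet{laan2017} minimizes the empirical risk
over the step functions with knots at the observations and coefficients in an
$\ell_1$-ball of radius $M$. The main theorem of \citet[Theorem~9]{munch2024}
says that its $L^2$ error is $O_P(\epsilon_n)$, where
\[
  \epsilon_n=n^{-1/3}\log(n)^{2(d-1)/3}.
\]
Their proof projects $f^*$ onto the sieve and bounds the projection error with a
Donsker theorem. It gets consistency from a Glivenko--Cantelli theorem, and then
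applies a rate theorem and a local maximal inequality \citep[Theorem~3.4.1 and
Lemma~3.4.2]{vaart1996}, together with the entropy bound of \citet{gao2013}. The
rate theorem rests on peeling, and the maximal inequality on chaining with
adaptive truncation.

We prove the rate from first principles. The idea is to bound one side of the
empirical process at a time. To show that an empirical mean is not too small, we
approach the function from below by an increasing sequence of brackets. The
increments are non-negative, and the lower tail of an average of non-negative
variables is controlled by their second moment alone. So nothing has to be
truncated. The resulting inequality holds on the whole class at once, so no
peeling, consistency step or projection is needed either. We also prove the
entropy bound. Beyond elementary probability, the only result we import is the
correspondence between functions of bounded variation and signed measures, which
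is needed already to state the assumptions.

The statement in \citet{munch2024} needs one correction. The maximal inequality
they apply has a second-moment hypothesis, and this does not follow from their
listed assumptions. We include it as Assumption~\ref{ass:var}.
Proposition~\ref{prop:necessary} shows that the printed statement is false
without it: the best exponent that the listed assumptions guarantee is $1/4$.
Otherwise our hypotheses are weaker than theirs and our conclusion is stronger.

The rate $\epsilon_n$ is due to \citet{bibaut2019} for empirical risk minimizers
and to \citet{laan2023} for the data-adaptive sieve. We use the approximating
function of the latter paper. The entropy bound is that of \citet{gao2013}, as
transferred to $\D_M$ by \citet{bibaut2019}. Dyadic discretization as a route to
such bounds goes back to \citet{birman1967}, and we claim no priority for that
method. Adaptive truncation comes from \citet{bass1985} and
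\citet{ossiander1987}; see also \citet{pollard2002}. Increasing lower brackets
appear, together with truncation, in \citet{geer2013}, and the lower-tail bound
for non-negative variables is in \citet{maurer2003}. We do not know of earlier
work that combines the two to remove the truncation. Subtracting a quadratic
term in place of localizing is familiar from shifted and offset processes
\citep{lecue2012,liang2015}, and two-sided comparison of empirical and true
excess risks from \citet{bartlett2006}. A recent account of the usual route to
rates is given by \citet{lars2026}.

Section~\ref{sec:cadlag} fixes notation and states the entropy bound, and
Section~\ref{sec:hal} defines the estimator. The theorem is stated and proved in
Section~\ref{sec:rate}. Section~\ref{sec:var} examines the second-moment
condition, and Section~\ref{sec:disc} comments on the scope of the argument.
Appendices~\ref{app:entropy} and~\ref{app:deviation} prove two lemmas used for
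the theorem. Appendix~\ref{app:var} contains the proofs for
Section~\ref{sec:var}, on which the theorem does not depend.

\section{Càdlàg functions and their bracketing entropy}\label{sec:cadlag}

Let $\mathcal S$ be the collection of non-empty subsets of $\{1,\dots,d\}$. For
$s\in\mathcal S$, the vector $\x_s$ consists of the coordinates of $\x$ with
index in $s$, and the section $f_s$ is obtained from $f$ by setting the other
coordinates to zero. We write $\preceq$ for the coordinatewise order. With $V$
denoting Vitali variation, the sectional variation norm is
$\|f\|_v=|f(\zero)|+\sum_{s\in\mathcal S}V(f_s)$.

By Theorem~3 of \citet{aistleitner2015}, if $f$ is right-continuous in each
coordinate and $\|f\|_v<\infty$, then there is a unique finite signed Borel
measure $\mu_f$ on $[0,1]^d$ with $f(\x)=\mu_f([\zero,\x])$, and
$\|\mu_f\|_{\mathrm{TV}}=\|f\|_v$. In particular $\|f\|_\infty\le M$ on $\D_M$.
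Let $\nu_{f,s}$ be the restriction of $\mu_f$ to the face
$\{\z: z_i>0\Leftrightarrow i\in s\}$, which we identify with $(0,1]^{|s|}$. By
uniqueness, this is the measure generated by $f_s$, restricted to $(0,1]^{|s|}$.
The faces and the origin partition the cube, which gives the representation of
\citet{gill1995},
\begin{equation}\label{eq:repr}
  \begin{split}
  f(\x)&=f(\zero)+\sum_{s\in\mathcal S}\int\1\{\z\preceq\x_s\}\diff\nu_{f,s}(\z),\\
  \|f\|_v&=|f(\zero)|+\sum_{s\in\mathcal S}\|\nu_{f,s}\|_{\mathrm{TV}}.
  \end{split}
\end{equation}

We write $\|\cdot\|_Q$ for the $L^2(Q)$-norm and $\lambda$ for Lebesgue measure.
For measurable $l\le u$, the bracket $[l,u]$ consists of the functions that lie
between $l$ and $u$ everywhere, and its size is $\|u-l\|_Q$. The least number of
brackets of size at most $\epsilon$ that cover a class $\mathcal G$ is
$\Nb(\epsilon,\mathcal G,\|\cdot\|_Q)$. The symbol $\lesssim$ hides factors that
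depend only on $d$, $M$ and the constants in the assumptions in force.

\begin{lemma}[\citealp{gao2013,bibaut2019}]\label{lem:entropy}
  For $0<\epsilon\le1$,
  \[
    \log\Nb(\epsilon,\D_M,\|\cdot\|_\lambda)
    \lesssim\epsilon^{-1}\log(e/\epsilon)^{2(d-1)}.
  \]
\end{lemma}
\begin{proof}
  A complete proof for all $d\ge1$ is given in Appendix~\ref{app:entropy}.
\end{proof}

\section{Loss-based estimation and the HAL sieve}\label{sec:hal}

The observations $O_i=(X_i,Y_i)$, $i=1,\dots,n$, are independent copies of
$O=(X,Y)\sim P$, where $X\in[0,1]^d$. Their empirical measure is $\Pn$, and
$P_s$ is the law of $X_s$. The loss assigns to each $f\in\D_M$ a measurable
function $L(f,\cdot)$ of the observation. It may depend on $f$ in any way, not
only through $f(X)$. We fix $f^*$ as in equation~\eqref{eq:target} and put
\[
  g_f=L(f,\cdot)-L(f^*,\cdot).
\]
For a coefficient vector $\beta=(\beta_0,(\beta_i^s)_{s,i})$ let
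\[
  f_{\beta,n}(\x)=\beta_0+\sum_{s\in\mathcal S}\sum_{i=1}^n
  \beta_i^s\,\1\{X_{s,i}\preceq\x_s\},
  \qquad
  \D_{M,n}=\{f_{\beta,n}:\|\beta\|_1\le M\}.
\]
Each basis function is càdlàg with sectional variation norm one, so
$\D_{M,n}\subset\D_M$. A \emph{HAL estimator} is any
\begin{equation}\label{eq:hal}
  \hat f_n\in\operatorname*{arg\,min}_{f\in\D_{M,n}}\Pn[L(f,\cdot)].
\end{equation}

\section{Convergence rates using increasing brackets}\label{sec:rate}

The first assumption is Assumption~6 of \citet{munch2024}.

\begin{assumption}[Loss function]\label{ass:loss}
  Let $\mathcal L_M=\{L(f,\cdot):f\in\D_M\}$. For some $C\ge1$, $\eta>0$ and
  $\kappa\in\N$, and for all $f\in\D_M$ and $\epsilon\in(0,\eta)$,
  \begin{enumerate}[label=(\roman*)]
  \item\label{it:bdd} $\|L(f,\cdot)\|_\infty\le C$;
  \item\label{it:quad}
    $C^{-1}\|f-f^*\|_\lambda^2\le P[g_f]\le C\|f-f^*\|_\lambda^2$;
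  \item\label{it:br} $\Nb(\epsilon,\mathcal L_M,\|\cdot\|_P)
    \le C\,\Nb(\epsilon/C,\D_M,\|\cdot\|_\lambda)^\kappa$.
  \end{enumerate}
\end{assumption}

\begin{assumption}[Target]\label{ass:target}
  For each $s\in\mathcal S$, the measure $\nu_{f^*,s}$ has a density
  $w_s\in L^2(P_s)$ with respect to $P_s$. We put
  $A=\sum_{s\in\mathcal S}|w_s(X_s)|$ and $\sigma^2=\E[A^2]$.
\end{assumption}

Assumption~7 of \citet{munch2024} asks for more, namely that every $w_s$ is
bounded and that $\|f^*\|_v<M$. Square-integrable densities are also the setting
of \citet{schuler2024}.

\begin{assumption}[Second moment]\label{ass:var}
  $P[g_f^2]\le C\|f-f^*\|_\lambda^2$ for all $f\in\D_M$.
\end{assumption}

This is the condition that the original proof uses without stating it; see
Section~\ref{sec:var}. Besides the entropy bound, we need two lemmas. The first
is proved at the end of this section and the second in
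Appendix~\ref{app:deviation}.

\begin{lemma}\label{lem:approx}
  Under Assumption~\ref{ass:target} there is a random function
  $\tilde f_n\in\D_{M,n}$ with $\E\|\tilde f_n-f^*\|_\lambda^2\le4\sigma^2/n$.
\end{lemma}

\begin{lemma}\label{lem:dev}
  Let $\mathcal G$ be a class of measurable functions that are bounded in
  absolute value by $b$, with $0\in\mathcal G$. Let $\epsilon,H>0$ satisfy
  \begin{equation}\label{eq:growth}
    \log\Nb(2^{-j}\epsilon,\mathcal G,\|\cdot\|_P)\le3^jH,
    \qquad j=0,1,2,\dots
  \end{equation}
  For every $n$ and every $t\in(0,1/b]$ there is a random variable $Z\ge0$ with
  $\E[Z]\le62\,t\epsilon^2+22H/(nt)$ such that
  \[
    |(\Pn-P)[g]|\le2tP[g^2]+Z\qquad\text{for all }g\in\mathcal G.
  \]
\end{lemma}

\begin{theorem}\label{thm:main}
  Under Assumptions~\ref{ass:loss}, \ref{ass:target} and~\ref{ass:var}, every HAL
  estimator satisfies $\E^*\|\hat f_n-f^*\|_\lambda^2\lesssim\epsilon_n^2$ for
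  $n\ge2$, where $\E^*$ is outer expectation. In particular,
  \[
    \|\hat f_n-f^*\|_\lambda=O_P\bigl(n^{-1/3}\log(n)^{2(d-1)/3}\bigr).
  \]
\end{theorem}

\begin{proof}
  The class $\mathcal G=\{g_f:f\in\D_M\}$ contains $0$, is bounded by $2C$, and is
  a translate of $\mathcal L_M$. By Assumption~\ref{ass:loss}~\ref{it:br} and
  monotonicity of bracketing numbers, the bound of Lemma~\ref{lem:entropy}
  therefore holds for $\log\Nb(\epsilon,\mathcal G,\|\cdot\|_P)$ too. For
  $\epsilon\in(0,1]$ we have $\log(e2^j/\epsilon)\le(1+j)\log(e/\epsilon)$, and
  $2^j(1+j)^{2(d-1)}\lesssim3^j$. So condition~\eqref{eq:growth} holds with
  \begin{equation}\label{eq:H}
    H\lesssim\epsilon^{-1}\log(e/\epsilon)^{2(d-1)}.
  \end{equation}

  As $\|\hat f_n-f^*\|_\lambda\le2M$, we may assume $\epsilon_n\le1$. Apply
  Lemma~\ref{lem:dev} with $t=1/(4C^2)$ and $\epsilon=\epsilon_n$, for which
  $H\lesssim n\epsilon_n^2$. Assumptions~\ref{ass:loss}~\ref{it:quad}
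  and~\ref{ass:var} give $P[g_f^2]\le C^2P[g_f]$, so
  \[
    |(\Pn-P)[g_f]|\le\tfrac12P[g_f]+Z\quad\text{for all }f\in\D_M,
    \qquad\text{where }\E[Z]\lesssim\epsilon_n^2 .
  \]
  This covers the data-dependent functions $\hat f_n$ and $\tilde f_n$. By
  equation~\eqref{eq:hal},
  \[
    \tfrac12P[g_{\hat f_n}]-Z\le\Pn[g_{\hat f_n}]\le\Pn[g_{\tilde f_n}]
    \le\tfrac32P[g_{\tilde f_n}]+Z.
  \]
  Assumption~\ref{ass:loss}~\ref{it:quad} turns this into
  \[
    \|\hat f_n-f^*\|_\lambda^2\le3C^2\|\tilde f_n-f^*\|_\lambda^2+4CZ.
  \]
  By Lemma~\ref{lem:approx} the right side has mean
  $\lesssim n^{-1}+\epsilon_n^2\lesssim\epsilon_n^2$. Markov's inequality gives the
  last claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
  As in \citet[Lemma~23]{laan2023} and \citet[Lemma~8]{munch2024}, take
  $\beta_0=f^*(\zero)$ and $\beta_i^s=w_s(X_{s,i})/n$. By
  equation~\eqref{eq:repr}, $f_{\beta,n}(\x)$ has mean $f^*(\x)$ and $\|\beta\|_1$
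  has mean $\|f^*\|_v$. Each of them is a constant plus an average of $n$
  independent copies of a variable bounded in absolute value by $A$. Each
  therefore has variance at most $\sigma^2/n$, and integrating over $\x$ gives
  $\E\|f_{\beta,n}-f^*\|_\lambda^2\le\sigma^2/n$.

  Put $\theta=M/\max\{M,\|\beta\|_1\}$ and
  $\tilde f_n=f_{\theta\beta,n}\in\D_{M,n}$. Since $\|f^*\|_v\le M$,
  \[
    \|\tilde f_n-f_{\beta,n}\|_\infty\le(1-\theta)\|\beta\|_1
    =(\|\beta\|_1-M)_+\le\bigl|\|\beta\|_1-\|f^*\|_v\bigr|.
  \]
  The right side has second moment at most $\sigma^2/n$, and the triangle
  inequality completes the proof.
\end{proof}

\section{The second-moment condition}\label{sec:var}

In the proof of their Lemma~19, \citet{munch2024} apply Lemma~3.4.2 of
\citet{vaart1996}, with radius $\delta$, to the functions $g_f$ with
$\|f-f^*\|_\lambda<\delta$. That lemma requires $P[g_f^2]<\delta^2$. For a bounded
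loss, having this up to a constant factor for all small $\delta$ is equivalent to
Assumption~\ref{ass:var}. No other proof can do without some such condition.

\begin{proposition}\label{prop:necessary}
  Under Assumptions~\ref{ass:loss} and~\ref{ass:target} alone,
  $\|\hat f_n-f^*\|_\lambda=O_P(n^{-1/4})$. Conversely, let $d\ge1$ and
  $\gamma>1/4$. There are a loss and a distribution that satisfy these two
  assumptions, with bounded $w_s$ and $\|f^*\|_v<M$, for which HAL estimators
  exist and none satisfies $\|\hat f_n-f^*\|_\lambda=O_P(n^{-\gamma})$.
\end{proposition}
\begin{proof}
  This is shown in Appendix~\ref{app:var}.
\end{proof}

The condition is automatic in the three applications of
\citet[Corollaries~13, 15 and~16]{munch2024}, whose hypotheses imply those below.

\begin{proposition}\label{prop:examples}
  Assumption~\ref{ass:var} holds, for some $C$, in each of the following cases.
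  \begin{enumerate}[label=(\alph*)]
  \item \emph{Right-censored data.} The covariate $W\in[0,1]^{d-1}$ has a bounded
    density, and the event time $T$ has a conditional hazard that is bounded on
    $[0,1]^d$. We observe $X=(\tilde T,W)\in[0,1]^d$ and $\Delta\in\{0,1\}$, where
    $\tilde T=T$ if $\Delta=1$. The loss is
    $\int_0^{\tilde T}e^{f(z,W)}\diff z-\Delta f(X)$.
  \item \emph{Density estimation.} $X=(U,W)$ has a bounded density, and the loss
    is $\log\int_0^1e^{f(z,W)}\diff z-f(X)$.
  \item \emph{Least squares.} $X$ has a bounded density, $Y$ is bounded, and the
    loss is $(f(X)-Y)^2$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  This is shown in Appendix~\ref{app:var}.
\end{proof}

\section{Discussion}\label{sec:disc}

The proof of Theorem~\ref{thm:main} uses two properties of the sieve: it lies in
$\D_M$, and it contains a function with mean squared distance $O(\epsilon_n^2)$
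from $f^*$. The theorem thus holds for every sieve with these properties, however
it depends on the data. This includes the sieves obtained by adding knots.

We have not tried to improve the power of the logarithm. The three corollaries of
\citet{munch2024} are printed with $o_P(\epsilon_n)$, whereas their theorem and
ours give $O_P(\epsilon_n)$. We make no claim about the stronger form.

\appendix

\section{Brackets from dyadic boxes}\label{app:entropy}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
  Let $f\in\D_M$. Add mass at the corner $\mathbf 1$ to the positive and negative
  parts of $\mu_f$ until both have mass $M$. Then $f=M(F_1-F_2)$ except at
  $\mathbf 1$, where $F_1,F_2$ are distribution functions. Brackets $[l_i,u_i]$
  for $F_i$ give the bracket $[M(l_1-u_2),M(u_1-l_2)]$ for $f$, once we redefine
  it as $[-M,M]$ at $\mathbf 1$. It is thus enough to prove the bound for the
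  functions $F(\x)=\mu([\zero,\x])$ with $\mu$ a probability measure on $[0,1]^d$.

  \emph{The brackets.} The dyadic intervals of level $k\ge1$ are
  $[i2^{-k},(i+1)2^{-k})$, $0\le i<2^k$, with the last one closed. For
  $x\in[0,1]$, take the interval of level $k$ that contains $x$, and let $R_k(x)$
  be the other half of its parent. The intervals $R_1(x),R_2(x),\dots$ partition
  $[0,1]\setminus\{x\}$, and each lies on one side of $x$. Hence the boxes
  \[
    R_\kk(\x)=R_{k_1}(x_1)\times\dots\times R_{k_d}(x_d),
    \qquad\kk\in\{1,2,\dots\}^d,
  \]
  partition $\{\z:z_i\ne x_i\text{ for all }i\}$, and each is either contained in
  $[\zero,\x]$ or disjoint from it. Write $|\kk|=k_1+\dots+k_d$. As $\x$ varies,
  $R_\kk(\x)$ runs through $p_\kk=2^{|\kk|}$ disjoint boxes, taking each value on
  a set of volume $1/p_\kk$.

  Fix an integer $J\ge1$ and put $m_\kk=2^{J-(|\kk|-J)/2}$ and
  $\delta_\kk=\bigl||\kk|-J\bigr|$. Round the masses of these $p_\kk$ boxes down
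  to $\mu_\kk(R)=\lfloor m_\kk\mu(R)\rfloor/m_\kk$, and define
  \[
    l(\x)=\sum_{\kk:\,R_\kk(\x)\subset[\zero,\x]}\mu_\kk(R_\kk(\x)),
    \qquad
    u(\x)=1-\sum_{\kk:\,R_\kk(\x)\not\subset[\zero,\x]}\mu_\kk(R_\kk(\x)).
  \]
  The first sum is at most the mass of $[\zero,\x]$ and the second is at most the
  mass of its complement, so $l\le F\le u$ everywhere. Both sums are finite,
  because $\mu_\kk=0$ when $m_\kk<1$.

  \emph{Their size.} For almost every $\x$, no $x_i$ is an atom of the $i$th
  marginal of $\mu$. Then $\sum_\kk\mu(R_\kk(\x))=1$, and so
  \[
    u(\x)-l(\x)=\sum_\kk e_\kk(\x),\qquad
    e_\kk(\x)=\mu(R_\kk(\x))-\mu_\kk(R_\kk(\x)).
  \]
  We have $0\le e_\kk\le1/m_\kk$ and $\int e_\kk\diff\lambda\le1/p_\kk$. Therefore
  \begin{equation}\label{eq:size}
    \|e_\kk\|_\lambda\le\min\{m_\kk^{-1},(m_\kk p_\kk)^{-1/2}\}
    \le2^{-J}2^{-\delta_\kk/4},
  \end{equation}
  where the first term of the minimum serves for $|\kk|\le J$ and the second for
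  $|\kk|>J$.

  \emph{Their number.} The $p_\kk$ numbers $m_\kk\mu_\kk(R)$ are non-negative
  integers with sum at most $m_\kk$. They can be chosen in at most
  $K_\kk=\binom{p_\kk+\lfloor m_\kk\rfloor}{p_\kk}$ ways. Recall that
  $\log\binom{a+a'}{a}\le a\{1+\log(1+a'/a)\}$. The right side increases in $a$
  and $a'$, so it bounds $\log K_\kk$ when $a$ is the smaller and $a'$ the larger
  of $p_\kk$ and $m_\kk$. Then $a\le2^{J-\delta_\kk/2}$ and
  $a'/a=2^{3\delta_\kk/2}$, so
  \begin{equation}\label{eq:count}
    \log K_\kk\le2^{J-\delta_\kk/2}(2+2\delta_\kk)\lesssim2^J2^{-\delta_\kk/4}.
  \end{equation}

  \emph{Summation.} At most $r^{d-1}$ indices have $|\kk|=r$, and
  $|\kk|\le J(1+\delta_\kk)$. Hence
  \[
    \sum_\kk2^{-\delta_\kk/4}\le2J^{d-1}\sum_{i\ge0}(1+i)^{d-1}2^{-i/4}
    \lesssim J^{d-1}.
  \]
  Summing \eqref{eq:size} and~\eqref{eq:count} over $\kk$ shows that at most
  $\exp(c2^JJ^{d-1})$ brackets of size at most $c2^{-J}J^{d-1}$ cover all
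  distribution functions, with $c$ depending only on $d$. Take the smallest
  $J\ge1$ with $c2^{-J}J^{d-1}\le\epsilon$. Then $J\lesssim\log(e/\epsilon)$ and
  $2^J\lesssim J^{d-1}/\epsilon$, which gives the bound.
\end{proof}

\section{Chaining from below}\label{app:deviation}

\begin{proof}[Proof of Lemma~\ref{lem:dev}]
  Let $\mathcal H$ be a finite set of bounded measurable functions, and let
  $\tau>0$ satisfy $\tau h\ge-1$ for all $h\in\mathcal H$. Define
  \[
    \xi(\mathcal H,\tau)=\max_{h\in\mathcal H}\bigl\{(P-\Pn)[h]-\tau P[h^2]\bigr\}.
  \]
  Since $e^{-z}\le1-z+z^2$ for $z\ge-1$, we have
  $P[e^{-\tau h}]\le\exp(-\tau P[h]+\tau^2P[h^2])$. By independence,
  $\exp(n\tau\{(P-\Pn)[h]-\tau P[h^2]\})$ has mean at most one. Summing over $h$
  and using Jensen's inequality gives
  \begin{equation}\label{eq:finite}
    \E[\xi(\mathcal H,\tau)]\le\frac{\log|\mathcal H|}{n\tau}.
  \end{equation}
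  If the functions in $\mathcal H$ are non-negative, every $\tau>0$ is allowed.

  For each $j\ge0$, fix a cover as in condition~\eqref{eq:growth} and assign to
  each $g\in\mathcal G$ one bracket that contains it. Let $l_j=l_j(g)$ be the
  pointwise maximum of $-b$ and the lower ends of the brackets assigned to $g$ at
  levels $0,\dots,j$. Then
  \[
    -b\le l_0\le l_1\le\dots\le g,\qquad\|g-l_j\|_P\le2^{-j}\epsilon.
  \]
  Put $h_0=l_0$, and $h_j=l_j-l_{j-1}$ for $j\ge1$. For $j\ge1$ we have
  $0\le h_j\le g-l_{j-1}$. Thus
  \begin{equation}\label{eq:links}
    P[h_0^2]\le2P[g^2]+2\epsilon^2,\qquad P[h_j^2]\le4^{1-j}\epsilon^2\quad(j\ge1).
  \end{equation}
  The link $h_j$ is determined by the brackets at levels $0,\dots,j$. As $g$
  varies, it ranges over a set $\mathcal H_j$ with
  $\log|\mathcal H_j|\le\sum_{i\le j}3^iH\le\frac32\,3^jH$.

  Let $\tau_j=(7/2)^jt$ and $\xi_j=\xi(\mathcal H_j,\tau_j)$.
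  Inequality~\eqref{eq:finite} applies for $j=0$ because $tb\le1$, and for $j\ge1$
  because $h_j\ge0$. It gives $\E[\xi_j]\le\frac32(6/7)^jH/(nt)$.

  Choose $J$ with $2^{-J}\le t\epsilon$. Since $g-l_J\ge0$, we have
  $(P-\Pn)[g-l_J]\le P[g-l_J]\le t\epsilon^2$. Using $l_J=h_0+\dots+h_J$, the
  bounds~\eqref{eq:links} and $\sum_{j\ge1}4(7/8)^j=28$, we get for every
  $g\in\mathcal G$
  \[
    (P-\Pn)[g]\le t\epsilon^2+\sum_{j=0}^J\bigl(\xi_j+\tau_jP[h_j^2]\bigr)
    \le2tP[g^2]+Z_1,
    \qquad Z_1=31\,t\epsilon^2+\sum_{j=0}^J\xi_j .
  \]
  Here $\E[Z_1]\le31\,t\epsilon^2+11H/(nt)$, and taking $g=0$ shows that
  $Z_1\ge0$. The class $-\mathcal G$ satisfies the same hypotheses and yields a
  variable $Z_2$ for the other side. Take $Z=Z_1+Z_2$.
\end{proof}

\section{Proofs about the second-moment condition}\label{app:var}

\begin{proof}[Proof of Proposition~\ref{prop:necessary}]
  The bound~\eqref{eq:H} did not use Assumption~\ref{ass:var}.
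  Lemma~\ref{lem:dev} with $\epsilon=1$ and $t=n^{-1/2}/(2C)$ gives
  $|(\Pn-P)[g_f]|\le Z'$ for all $f\in\D_M$, where $Z'=8tC^2+Z$ has mean
  $\lesssim n^{-1/2}$. By equation~\eqref{eq:hal},
  $P[g_{\hat f_n}]\le P[g_{\tilde f_n}]+2Z'$.
  Assumption~\ref{ass:loss}~\ref{it:quad} and Lemma~\ref{lem:approx} now give the
  first claim.

  For the second, let $M=1$, let $X$ be uniform on $[0,1]^d$, and let $Y$ be
  uniform on $\{-1,1\}$ and independent of $X$. Choose $q\ge2$ with
  $q/(4q-4)<\gamma$, and define
  \[
    L(f,(\x,y))=1+\rho(f)^q-y\rho(f),\qquad\rho(f)=\|f\|_\lambda^{2/q}\in[0,1].
  \]
  Then $0\le L\le3$ and $P[L(f,\cdot)]=1+\|f\|_\lambda^2$. So $f^*=0$, all $w_s$
  vanish, and Assumption~\ref{ass:loss}~\ref{it:bdd} and~\ref{it:quad} hold. The
  loss is $(q+1)$-Lipschitz in the scalar $\rho$, so
  $\Nb(\epsilon,\mathcal L_M,\|\cdot\|_P)=O(1/\epsilon)$. On the other hand
  $\Nb(\epsilon,\D_M,\|\cdot\|_\lambda)\ge2/\epsilon$, because $\D_M$ contains the
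  constants in $[-1,1]$, and two constants in one bracket differ by at most its
  size. Hence \ref{it:br} holds with $\kappa=1$.

  The sieve also contains these constants, so $\rho$ maps it onto $[0,1]$. Thus
  HAL estimators exist, and for each of them $\rho(\hat f_n)$ minimizes
  $\rho^q-\bar Y_n\rho$ over $[0,1]$, where $\bar Y_n$ is the mean of the $Y_i$. On
  the event $\{\bar Y_n\ge n^{-1/2}\}$ this gives
  \[
    \|\hat f_n-f^*\|_\lambda=(\bar Y_n/q)^{q/(2q-2)}\ge q^{-1}n^{-q/(4q-4)}.
  \]
  By the central limit theorem the probability of this event has a positive
  limit, so the error is not $O_P(n^{-\gamma})$. For instance, $q=8$ gives a lower
  bound of order $n^{-2/7}$, which is not $O(\epsilon_n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
  Let $h=|f-f^*|$, and in cases (a) and (b) let $I=\int_0^1h(z,W)\diff z$. As
  $|f|,|f^*|\le M$, the mean value theorem bounds $|g_f|$ in the three cases by
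  \[
    e^MI+\Delta h(X),\qquad e^{2M}I+h(X),\qquad2(M+\|Y\|_\infty)h(X).
  \]
  In (a) and (b), $W$ has a bounded density, so Jensen's inequality gives
  $\E[I^2]\lesssim\|h\|_\lambda^2$. In (b) and (c), $X$ has a bounded density, so
  $\E[h(X)^2]\lesssim\|h\|_\lambda^2$. In (a) we have
  $\Delta h(X)\le\1\{T\le1\}h(T,W)$. A density is at most its hazard, so $(T,W)$
  has a bounded density on $[0,1]^d$, and
  $\E[\Delta h(X)^2]\lesssim\|h\|_\lambda^2$.
\end{proof}

\end{document}
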